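\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{exa}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{A Short Proof of the Asymptotic Formula\\
for Minimax R\'enyi Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yagli, Altu\u{g} and Verd\'u found the minimax R\'enyi redundancy of discrete
memoryless sources up to a vanishing term. We give a short, self-contained proof
of their formula, for all alphabet sizes at once and over the whole simplex. The
converse holds at every blocklength and rests on the monotonicity of one ratio
involving the Gamma function. For achievability, a reweighted normalized maximum
likelihood distribution reduces the problem to the mean of a bounded random
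variable, which the central limit theorem evaluates.
\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{W}{hen} a variable-length code designed for a distribution $Q$ is
applied to $n$ outputs of a memoryless source $P_\theta$ on $k$ letters, it
spends essentially $\log (P_\theta(y^n)/Q(y^n))$ more nats than a code that knows
$\theta$. Taking the mean or the maximum of this excess leads to the
\emph{minimax redundancy} and the \emph{minimax regret},
\begin{align}
R_0(n)&=\inf_Q\sup_\theta D(P_\theta\|Q),\\
R_\infty(n)&=\inf_Q\sup_\theta\max_{y^n}\log\frac{P_\theta(y^n)}{Q(y^n)}.
\end{align}
The former is a channel capacity \cite{Gallager}, \cite{Ryabko}, and the latter
is attained by the \emph{normalized maximum likelihood} distribution
\cite{Shtarkov}. With $C_k=\Gamma^k(1/2)/\Gamma(k/2)$, Xie and Barron
\cite{XB97}, \cite{XB00} proved
\begin{align}
R_0(n)&=\frac{k-1}{2}\log\frac{n}{2\pi e}+\log C_k+o(1),\label{eq:xb1}\\
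R_\infty(n)&=\frac{k-1}{2}\log\frac{n}{2\pi}+\log C_k+o(1).\label{eq:xb2}
\end{align}

Between the mean and the maximum lies Campbell's cost \cite{Campbell}, an
exponential average of the code length with a parameter $\lambda\in(0,\infty)$.
Sundaresan \cite{Sundaresan} identified the divergence $S_{1+\lambda}$ that
measures mismatch under this cost. The corresponding fundamental limit is the
\emph{minimax R\'enyi redundancy}
\begin{equation}
R_\lambda(n)=\inf_Q\sup_\theta S_{1+\lambda}(P_\theta\|Q).\label{eq:def}
\end{equation}
After Merhav \cite{Merhav} obtained its leading term, Yagli, Altu\u{g} and
Verd\'u \cite{YAV} expressed it as a maximal $\alpha$-mutual information and
established
\begin{equation}
R_\lambda(n)=\frac{k-1}{2}\log\frac{n}{2\pi(1+\lambda)^{1/\lambda}}
+\log C_k+o(1).\label{eq:goal}
\end{equation}
Their converse estimates multinomial coefficients and passes to the limit in a
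Riemann sum. Their achievability proof adds mass to Jeffreys' prior near the
faces of the simplex and develops a uniform Laplace approximation, first for
$k=2$ and then for $k>2$, through four propositions and twelve lemmas. We know of
no other proof of \eqref{eq:goal}; later work such as \cite{BG} quotes it from
\cite{YAV}.

In this paper we prove \eqref{eq:goal} from two short lemmas, without counting
types or estimating tail sums. The only outside tools are standard properties of
the Gamma function and classical limit theorems of probability. In particular, no
result of \cite{YAV}, \cite{XB97} or \cite{XB00} is used.

Several of the ingredients are borrowed. The converse starts, as in \cite{YAV},
from the Jeffreys average of $P_\theta^{1+\lambda}$. Comparing such averages with
the maximized likelihood through ratios of Gamma functions is standard
\cite{KT}, \cite{Shtarkov}, \cite{XB00}, and is done for powers of the likelihood
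in \cite{BG}. Spending a little extra probability near the boundary is the idea
of Xie and Barron \cite{XB97}, \cite{XB00}; see \cite{Multi} for recent explicit
bounds of this kind at $\lambda=0$. Weighted maximum likelihood codes are known
as luckiness codes \cite{Grunwald}. The chi-square limit of the log-likelihood
ratio is due to Wilks \cite{Wilks}, and it is the familiar explanation of the gap
between \eqref{eq:xb1} and \eqref{eq:xb2} \cite{CB}, \cite{BRY}. Hayashi
\cite{Hayashi} gave a R\'enyi version of the Clarke--Barron formula for mixtures
over regular families. Our contribution is the way these ingredients are
combined: a string-by-string comparison in the converse, and a code under which
the random variable to be averaged is bounded.

Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:results} states
the theorems and outlines the argument, and Section~\ref{sec:proofs} gives the
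proofs. The two lemmas are proved in the Appendices.

\section{Notation and Definitions}\label{sec:notation}

Fix $k\ge2$ and $\lambda\in(0,\infty)$, and write $\alpha=1+\lambda$. Logarithms
are natural, and $0^0=1$. Let $\cY=\{1,\dots,k\}$, and let $\Delta$ be the closed
simplex of probability vectors on $\cY$. If the letter $i$ occurs $t_i$ times in
$y^n\in\cY^n$, the source with parameter $\theta\in\Delta$ and the maximized
likelihood are
\begin{equation}
P_\theta(y^n)=\prod_{i=1}^k\theta_i^{t_i},\qquad
M(y^n)=\prod_{i=1}^k\Big(\frac{t_i}{n}\Big)^{t_i}.
\end{equation}
In terms of the empirical distribution $\hat\theta=(t_1,\dots,t_k)/n$ and the
relative entropy $D$,
\begin{equation}
P_\theta(y^n)=M(y^n)\,e^{-nD(\hat\theta\|\theta)}.\label{eq:lik}
\end{equation}
Under $\E_\theta$, the string $Y^n$ has law $P_\theta$, its letter counts are
$T_1,\dots,T_k$, and $\hat\theta$ is its empirical distribution.

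\emph{Jeffreys' prior} and \emph{Jeffreys' mixture} are
\begin{align}
dP_V^*(\theta)&=C_k^{-1}(\theta_1\cdots\theta_k)^{-1/2}\,
d\theta_1\cdots d\theta_{k-1},\\
Q^*(y^n)&=\int_\Delta P_\theta(y^n)\,dP_V^*(\theta).
\end{align}
They enter the proofs through the functions
\begin{equation}
\gamma(x)=\frac{\Gamma(x+\frac12)}{\sqrt{2\pi}\,(x/e)^x},\qquad
A(x)=\frac{C_k\,\Gamma(x+\frac k2)}{(2\pi)^{k/2}(x/e)^x},\label{eq:gA}
\end{equation}
defined for $x\ge0$.

The \emph{R\'enyi divergence} between distributions on $\cY^n$ is
\begin{equation}
D_\alpha(P\|Q)=\frac1\lambda\log\sum_{y^n}P^\alpha(y^n)\,Q^{-\lambda}(y^n),
\end{equation}
where terms with $P(y^n)=0$ are omitted and $0^{-\lambda}=\infty$. It is
nonnegative by Jensen's inequality. Let $\widetilde P$ be the distribution
proportional to $P^{1/\alpha}$. The \emph{Sundaresan divergence} in
\eqref{eq:def} is $S_\alpha(P\|Q)=D_\alpha(\widetilde P\|\widetilde Q)$. For a
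prior $P_V$ on $\Delta$, the \emph{$\alpha$-mutual information} \cite{Sibson}
between the parameter and $Y^n$ is
\begin{equation}
I_\alpha(P_V)=\inf_Q\frac1\lambda\log\int_\Delta
e^{\lambda D_\alpha(P_\theta\|Q)}\,dP_V(\theta).\label{eq:I}
\end{equation}
Throughout, $Q$ ranges over all distributions on $\cY^n$.

\section{Statement of the Results}\label{sec:results}

Both theorems below are those of \cite{YAV}. Theorem~\ref{thm:asy} is the main
one, and its proof needs only the first identity of Theorem~\ref{thm:rc}. The
second identity is included for completeness.

\begin{thm}[Generalized Redundancy-Capacity Theorem]\label{thm:rc}
For every $\lambda\in(0,\infty)$ and $n\ge1$,
\begin{align}
R_\lambda(n)&=\inf_Q\sup_{\theta\in\Delta}D_{1+\lambda}(P_\theta\|Q)
\label{eq:rc1}\\
&=\sup_{P_V}I_{1+\lambda}(P_V).\label{eq:rc2}
\end{align}
\end{thm}

\begin{thm}[Asymptotics of Minimax R\'enyi Redundancy]\label{thm:asy}
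For every $k\ge2$ and $\lambda\in(0,\infty)$,
\begin{multline}
\lim_{n\to\infty}\Big\{R_\lambda(n)-\frac{k-1}{2}\log\frac{n}{2\pi}\Big\}\\
=\log\frac{\Gamma^k(1/2)}{\Gamma(k/2)}-\frac{k-1}{2\lambda}\log(1+\lambda).
\label{eq:main}
\end{multline}
\end{thm}

We split Theorem~\ref{thm:asy} into a converse and an achievability part. For the
converse, the Jeffreys average of $P_\theta^\alpha$ dominates an explicit
multiple of $(Q^*)^\alpha$ at every string, so that $D_\alpha\ge0$ gives a lower
bound for every $n$. For achievability, we code with a distribution proportional
to $M$. By \eqref{eq:lik}, what has to be averaged is then
$e^{-\lambda nD(\hat\theta\|\theta)}$. This lies in $[0,1]$, so convergence in
distribution suffices. The chi-square limit fails only very close to the boundary
of $\Delta$. There the string almost always has a rare letter, and we raise the
weight of all such strings by a constant factor, at a vanishing cost in
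normalization. The resulting distribution does not depend on $\lambda$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:rc}}

As in \cite{YAV}, note that $Q\mapsto\widetilde Q$ is a bijection of the set of
distributions on $\cY^n$. Moreover, $\widetilde{P_\theta}=P_{\tilde\theta}$ with
$\tilde\theta_i\propto\theta_i^{1/\alpha}$, and $\theta\mapsto\tilde\theta$ is a
bijection of $\Delta$. Changing both variables in \eqref{eq:def} gives
\eqref{eq:rc1}.

For \eqref{eq:rc2} we use Gallager's perturbation argument \cite{Gallager}, in
the form given for R\'enyi divergence in \cite[Theorem~1]{BG}. Since an average
is at most a supremum, $I_\alpha(P_V)\le R_\lambda(n)$ for every prior. To prove
the reverse inequality, associate with $P_V$ the vector
$m=\int P_\theta^\alpha\,dP_V(\theta)$, indexed by $y^n$, and put
\begin{equation}
\Phi(m)=\sum_{y^n}m^{1/\alpha}(y^n),\qquad Q_m=\frac{m^{1/\alpha}}{\Phi(m)}.
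\end{equation}
The integral in \eqref{eq:I} equals
$\Phi^\alpha(m)e^{\lambda D_\alpha(Q_m\|Q)}$, which gives Sibson's identity
$I_\alpha(P_V)=\frac\alpha\lambda\log\Phi(m)$.

The priors form a weakly compact convex set, so the vectors $m$ form a compact
convex set. Let $m$ maximize $\Phi$ on it. For every $\theta$, the right
derivative of $\Phi((1-s)m+sP_\theta^\alpha)$ at $s=0$ is nonpositive. All
entries of $m$ are positive, since otherwise this derivative would be $+\infty$
for uniform $\theta$. The derivative condition therefore reads
$\sum_{y^n}P_\theta^\alpha m^{-\lambda/\alpha}\le\Phi(m)$, that is,
$D_\alpha(P_\theta\|Q_m)\le\frac\alpha\lambda\log\Phi(m)$ for every $\theta$.
This proves \eqref{eq:rc2}.\hfill\IEEEQED

\subsection{Proof of the Converse of Theorem~\ref{thm:asy}}

By Lemma~\ref{lem:gamma} in Appendix~\ref{app:gamma}, for every $s>0$,
\begin{equation}
\int_\Delta P_\theta^s(y^n)\,dP_V^*(\theta)
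=\frac{M^s(y^n)}{A(sn)}\prod_{i=1}^k\gamma(st_i),\label{eq:moment}
\end{equation}
the function $\gamma$ increases from $2^{-1/2}$ to $1$, and
\begin{equation}
A(x)\sim C_k\Big(\frac{x}{2\pi}\Big)^{\frac{k-1}{2}}\qquad(x\to\infty).
\label{eq:A}
\end{equation}

\begin{prop}\label{prop:conv}
For every $n\ge1$,
\begin{equation}
R_\lambda(n)\ge\log A(n)-\frac1\lambda\log\frac{A(\alpha n)}{A(n)}.
\label{eq:conv}
\end{equation}
\end{prop}
\begin{IEEEproof}
Since $\gamma$ is nondecreasing and at most $1$, we have
$\gamma(\alpha t)\ge\gamma(t)\ge\gamma^\alpha(t)$ for $t\ge0$. Comparing the
cases $s=\alpha$ and $s=1$ of \eqref{eq:moment} gives
\begin{equation}
\int_\Delta P_\theta^\alpha(y^n)\,dP_V^*(\theta)
\ge\frac{A^\alpha(n)}{A(\alpha n)}\,Q^*(y^n)^\alpha.\label{eq:compare}
\end{equation}
Hence, for every $Q$,
\begin{align}
\sup_{\theta\in\Delta}e^{\lambda D_\alpha(P_\theta\|Q)}
&\ge\sum_{y^n}Q^{-\lambda}(y^n)\int_\Delta P_\theta^\alpha(y^n)\,dP_V^*(\theta)
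\label{eq:c1}\\
&\ge\frac{A^\alpha(n)}{A(\alpha n)}\,e^{\lambda D_\alpha(Q^*\|Q)}\label{eq:c2}\\
&\ge\frac{A^\alpha(n)}{A(\alpha n)},\label{eq:c3}
\end{align}
where \eqref{eq:c1} replaces the supremum by an average, \eqref{eq:c2} is due to
\eqref{eq:compare}, and \eqref{eq:c3} holds because $D_\alpha\ge0$. Taking
logarithms and using \eqref{eq:rc1} gives \eqref{eq:conv}.
\end{IEEEproof}

By \eqref{eq:A}, $A(\alpha n)/A(n)\to\alpha^{(k-1)/2}$. Thus \eqref{eq:A} and
\eqref{eq:conv} show that the lower limit in \eqref{eq:main} is at least the
stated constant.\hfill\IEEEQED

\subsection{Proof of the Achievability of Theorem~\ref{thm:asy}}

Define
\begin{align}
W_n(y^n)&=\begin{cases}e^{k},&\min_i t_i\le\sqrt n,\\
1,&\text{otherwise,}\end{cases}\\
Q_n(y^n)&=\frac{W_n(y^n)M(y^n)}{Z_n},
\end{align}
where $Z_n$ makes $Q_n$ a distribution. By \eqref{eq:lik},
\begin{equation}
D_\alpha(P_\theta\|Q_n)=\log Z_n+\frac1\lambda\log F_n(\theta),\label{eq:split}
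\end{equation}
where
\begin{equation}
F_n(\theta)=\E_\theta\Big[W_n^{-\lambda}(Y^n)\,
e^{-\lambda nD(\hat\theta\|\theta)}\Big].\label{eq:F}
\end{equation}

\begin{prop}\label{prop:ach}
As $n\to\infty$, we have $Z_n/A(n)\to1$ and
\begin{equation}
\limsup_{n\to\infty}\,\sup_{\theta\in\Delta}F_n(\theta)
\le\alpha^{-\frac{k-1}{2}}.\label{eq:Fbound}
\end{equation}
\end{prop}
\begin{IEEEproof}
The case $s=1$ of \eqref{eq:moment} says that $M=A(n)Q^*/\prod_i\gamma(t_i)$.
Therefore
\begin{equation}
\frac{Z_n}{A(n)}=\int_\Delta\E_\theta\bigg[
\frac{W_n(Y^n)}{\prod_{i}\gamma(T_i)}\bigg]dP_V^*(\theta).
\end{equation}
The ratio in brackets lies between $1$ and $2^{k/2}e^k$. For $P_V^*$-almost every
$\theta$, all $\theta_i$ are positive, and the ratio then tends to $1$ in
probability because $T_i/n\to\theta_i$. Bounded convergence, applied to the
expectation and then to the integral, gives $Z_n/A(n)\to1$.

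To prove \eqref{eq:Fbound}, note that both factors inside the expectation in
\eqref{eq:F} are at most $1$, so either may be dropped. Let
\begin{equation}
\Delta_n=\{\theta\in\Delta:\ \theta_i\ge n^{-3/4}\text{ for all }i\}.
\label{eq:Dn}
\end{equation}
For $\theta\in\Delta_n$, drop the first factor. By Lemma~\ref{lem:chi} in
Appendix~\ref{app:chi}, uniformly on $\Delta_n$,
\begin{equation}
F_n(\theta)\le\E_\theta\big[e^{-\lambda nD(\hat\theta\|\theta)}\big]
=\alpha^{-\frac{k-1}{2}}+o(1).\label{eq:in}
\end{equation}
For $\theta\notin\Delta_n$, drop the second factor and choose $i$ with
$\theta_i<n^{-3/4}$. Then
\begin{align}
F_n(\theta)&\le e^{-k\lambda}+P_\theta[T_i>\sqrt n\,]\label{eq:out1}\\
&\le\alpha^{-\frac{k-1}{2}}+n^{-1/4},\label{eq:out2}
\end{align}
where \eqref{eq:out1} holds because $W_n=e^k$ whenever $T_i\le\sqrt n$, and
\eqref{eq:out2} follows from $e^\lambda\ge\alpha$ and Markov's inequality.
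Together, \eqref{eq:in} and \eqref{eq:out2} give \eqref{eq:Fbound}.
\end{IEEEproof}

Choosing $Q=Q_n$ in \eqref{eq:rc1}, we obtain from \eqref{eq:split} and
Proposition~\ref{prop:ach}
\begin{equation}
R_\lambda(n)\le\log A(n)-\frac{k-1}{2\lambda}\log(1+\lambda)+o(1).
\end{equation}
In view of \eqref{eq:A}, the upper limit in \eqref{eq:main} is at most the stated
constant, and Theorem~\ref{thm:asy} is proved.\hfill\IEEEQED

\appendices

\section{Moments of the Likelihood Under Jeffreys' Prior}\label{app:gamma}

\begin{lem}\label{lem:gamma}
The functions in \eqref{eq:gA} satisfy \eqref{eq:moment} and \eqref{eq:A}.
Moreover, $\gamma$ is nondecreasing on $[0,\infty)$, with $\gamma(0)=2^{-1/2}$
and $\lim_{x\to\infty}\gamma(x)=1$.
\end{lem}
\begin{IEEEproof}
By Dirichlet's integral, the left side of \eqref{eq:moment} is
\begin{equation}
\frac{\prod_{i}\Gamma(st_i+\frac12)}{C_k\,\Gamma(sn+\frac k2)}
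=\frac{\prod_{i}(st_i/e)^{st_i}\,\gamma(st_i)}{(sn/e)^{sn}\,A(sn)}.
\end{equation}
Since $\prod_i(st_i/e)^{st_i}=(sn/e)^{sn}M^s(y^n)$, this is the right side of
\eqref{eq:moment}.

Stirling's formula states that
$\Gamma(x+b)\sim\sqrt{2\pi}\,x^{b-1/2}(x/e)^x$ for fixed $b$. The case $b=k/2$
gives \eqref{eq:A}, and the case $b=1/2$ gives $\gamma(x)\to1$. Also, $\gamma$ is
continuous on $[0,\infty)$, and $\gamma(0)=\Gamma(1/2)/\sqrt{2\pi}=2^{-1/2}$.

Finally, $\psi=\Gamma'/\Gamma$ is concave on $(0,\infty)$, because
$\psi'(x)=\sum_{j\ge0}(x+j)^{-2}$ is decreasing. By Jensen's inequality, for
$x>0$,
\begin{equation}
\psi(x+\tfrac12)\ge\int_x^{x+1}\psi(u)\,du
=\log\frac{\Gamma(x+1)}{\Gamma(x)}=\log x.
\end{equation}
Hence $(\log\gamma)'(x)=\psi(x+\frac12)-\log x\ge0$.
\end{IEEEproof}

\section{The Chi-Square Limit}\label{app:chi}

We use the Lindeberg--Feller central limit theorem
\cite[Proposition~2.27]{vdV} in the following special case. Suppose that the
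random vector $X^{(n)}\in\mathbb R^k$ is a sum of independent centered vectors
whose coordinates are bounded in absolute value by $\epsilon_n\to0$, and that its
covariance matrix tends to $\Sigma$. Then $X^{(n)}$ converges in distribution to
$\mathcal N(0,\Sigma)$.

\begin{lem}\label{lem:chi}
With $\Delta_n$ as in \eqref{eq:Dn},
\begin{equation}
\lim_{n\to\infty}\sup_{\theta\in\Delta_n}
\Big|\E_\theta\big[e^{-\lambda nD(\hat\theta\|\theta)}\big]
-(1+\lambda)^{-\frac{k-1}{2}}\Big|=0.
\end{equation}
\end{lem}
\begin{IEEEproof}
Since $\Delta$ is compact, it suffices to show that the expectation tends to
$(1+\lambda)^{-(k-1)/2}$ along every subsequence of blocklengths and every
convergent choice of $\theta=\theta^{(n)}\in\Delta_n$. The limit of
$\theta^{(n)}$ may lie on the boundary. Suppressing the index $n$, put
\begin{equation}
X_i=\frac{T_i-n\theta_i}{\sqrt{n\theta_i}},\qquad
U_i=\frac{T_i-n\theta_i}{n\theta_i}.
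\end{equation}
The vector $X$ is a sum of $n$ independent centered vectors whose coordinates,
$(1\{Y_j=i\}-\theta_i)/\sqrt{n\theta_i}$, are at most $n^{-1/8}$ in absolute
value. Its covariance matrix is $I-vv^{\mathsf T}$, where
$v=(\sqrt{\theta_1},\dots,\sqrt{\theta_k})^{\mathsf T}$ is a unit vector. This
matrix tends to an orthogonal projection of rank $k-1$. By the central limit
theorem, $\|X\|^2$ converges in distribution to $\chi^2_{k-1}$.

For $u\ge-1$, write $(1+u)\log(1+u)-u=\frac12u^2(1+r(u))$, where $r(0)=0$ and $r$
is continuous at $0$. Since $\sum_in\theta_iU_i=0$ and $n\theta_iU_i^2=X_i^2$,
\begin{align}
2nD(\hat\theta\|\theta)
&=2\sum_{i=1}^kn\theta_i\big[(1+U_i)\log(1+U_i)-U_i\big]\nonumber\\
&=\|X\|^2+\sum_{i=1}^kX_i^2\,r(U_i).
\end{align}
The last sum tends to $0$ in probability, because $\E_\theta[X_i^2]\le1$ and
$\E_\theta[U_i^2]\le n^{-1/4}$. Hence $2nD(\hat\theta\|\theta)$ also converges in
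distribution to $\chi^2_{k-1}$. The function $x\mapsto e^{-\lambda x/2}$ is
bounded and continuous on $[0,\infty)$, so the expectation tends to
$\E[e^{-\lambda\chi^2_{k-1}/2}]=(1+\lambda)^{-(k-1)/2}$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Gallager}
R.~G. Gallager, ``Source coding with side information and universal coding,''
unpublished manuscript, 1976.

\bibitem{Ryabko}
B.~Y. Ryabko, ``Coding of a source with unknown but ordered probabilities,''
\emph{Probl. Inf. Transm.}, vol.~15, no.~2, pp. 134--138, 1979.

\bibitem{Shtarkov}
Y.~M. Shtarkov, ``Universal sequential coding of single messages,''
\emph{Probl. Peredachi Inf.}, vol.~23, no.~3, pp. 3--17, 1987.

\bibitem{XB97}
Q.~Xie and A.~R. Barron, ``Minimax redundancy for the class of memoryless
sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~2, pp. 646--657, 1997.

\bibitem{XB00}
Q.~Xie and A.~R. Barron, ``Asymptotic minimax regret for data compression,
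gambling, and prediction,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~2,
pp. 431--445, 2000.

\bibitem{Campbell}
L.~L. Campbell, ``A coding theorem and R\'enyi's entropy,'' \emph{Inf. Control},
vol.~8, no.~4, pp. 423--429, 1965.

\bibitem{Sundaresan}
R.~Sundaresan, ``Guessing under source uncertainty,'' \emph{IEEE Trans. Inf.
Theory}, vol.~53, no.~1, pp. 269--287, 2007.

\bibitem{Merhav}
N.~Merhav, ``On optimum strategies for minimizing the exponential moments of a
loss function,'' \emph{Commun. Inf. Syst.}, vol.~11, no.~4, pp. 343--368, 2011.

\bibitem{YAV}
S.~Yagli, Y.~Altu\u{g}, and S.~Verd\'u, ``Minimax R\'enyi redundancy,''
\emph{IEEE Trans. Inf. Theory}, vol.~64, no.~5, pp. 3715--3733, 2018;
arXiv:1701.01103.

\bibitem{BG}
M.~Bondaschi and M.~Gastpar, ``Alpha-NML universal predictors,''
arXiv:2202.12737.

\bibitem{KT}
R.~E. Krichevsky and V.~K. Trofimov, ``The performance of universal encoding,''
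\emph{IEEE Trans. Inf. Theory}, vol.~27, no.~2, pp. 199--207, 1981.

\bibitem{Multi}
``Sharper capacity bounds for the multinomial channel: Extended version,''
arXiv:2612.21294, 2026.

\bibitem{Grunwald}
P.~D. Gr\"unwald, \emph{The Minimum Description Length Principle}. Cambridge, MA:
MIT Press, 2007.

\bibitem{Wilks}
S.~S. Wilks, ``The large-sample distribution of the likelihood ratio for testing
composite hypotheses,'' \emph{Ann. Math. Statist.}, vol.~9, no.~1, pp. 60--62,
1938.

\bibitem{CB}
B.~S. Clarke and A.~R. Barron, ``Information-theoretic asymptotics of Bayes
methods,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, no.~3, pp. 453--471, 1990.

\bibitem{BRY}
A.~Barron, J.~Rissanen, and B.~Yu, ``The minimum description length principle in
coding and modeling,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~6,
pp. 2743--2760, 1998.

\bibitem{Hayashi}
M.~Hayashi, ``Universal channel coding for general output alphabet,''
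arXiv:1502.02218.

\bibitem{Sibson}
R.~Sibson, ``Information radius,'' \emph{Z. Wahrscheinlichkeitstheorie verw.
Gebiete}, vol.~14, no.~2, pp. 149--160, 1969.

\bibitem{vdV}
A.~W. van~der Vaart, \emph{Asymptotic Statistics}. Cambridge, U.K.: Cambridge
Univ. Press, 1998.

\end{thebibliography}
\end{document}
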